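\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{qn}{Question}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{rk}{Remark}[section]

\newcommand{\dwr}{\Delta(B_{lm})/S_l\wr S_m}
\newcommand{\dhk}{\Delta(B_{lm})/H\wr K}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Partitionings and basic sets for wreath products]{Partitionings and basic sets for the quotient complexes $\Delta(B_{lm})/H\wr K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hersh showed that $\dwr$ is Cohen-Macaulay in characteristic $p>m$, and partitioned it with the aim of obtaining a basis for $k[x_1,\dots,x_{lm}]^{S_l\wr S_m}$ over the symmetric polynomials. We give such a basis by a closed formula, valid over $\Z[1/m!]$ for all $l$ and $m$. It comes from a partitioning whose ordinary incidence matrix is singular for $l\ge4$, $m\ge3$, but whose suitably weighted incidence matrix has a product formula for its determinant. For arbitrary permutation groups $H\subseteq S_l$ and $K\subseteq S_m$, we prove that $\dhk$ is partitionable if and only if $\Delta(B_l)/H$ and $\Delta(B_m)/K$ are. When $m!$ is invertible, we construct a basic set for $H\wr K$ from basic sets for $H$ and $K$. We also determine which links in any quotient $\Delta(B_n)/G$ are collapsible.
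\end{abstract}

\maketitle

\section{Introduction}

Write $\Delta(B_n)$ for the order complex of the proper nonempty subsets of $[n]=\{1,\dots,n\}$. A group $G\subseteq S_n$ permutes its faces, and the orbits are the cells of a quotient complex $\Delta(B_n)/G$. Our concern is with wreath products. Given $H\subseteq S_l$ and $K\subseteq S_m$, arrange $n=lm$ cells in $m$ rows and $l$ columns. Then $H\wr K$ is generated by a copy of $H$ acting within each row and by $K$ permuting the rows.

Garsia and Stanton [GS] showed that a partitioning of $\Delta(B_n)/G$ with nonsingular incidence matrix yields a basis for $k[x_1,\dots,x_n]^G$ over the symmetric polynomials. Hersh obtained such a basis for $S_2\wr S_m$ from a shelling [He1]. In [He2] she proved for every $l$ that $\dwr$ is partitionable, collapsible, and Cohen-Macaulay in characteristic $p>m$, and she asked whether the partitioning gives a basis. Since then, Blum-Smith and Marques [BM] have found the groups whose invariants are Cohen-Macaulay over all fields, and Campbell and Wehlau [CW] have studied the dependence on the characteristic. We know of no earlier formula for a basis for the family $S_l\wr S_m$ with $l\ge3$. The diagonal action, in which $H$ is trivial and $K=S_m$, has a literature of its own (see [Re] and [Ca, \S8]). We neither use those results nor claim novelty for that case.

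Section 2 recalls the background. Section 3 extends Hersh's partitioning theorem as far as it can go among wreath products: $\dhk$ is partitionable exactly when the quotients by $H$ and by $K$ are. Section 4 contains the main result, Theorem~\ref{main}. It is a formula which turns basic sets for $H$ and $K$ into one for $H\wr K$ whenever $m!$ is invertible. It therefore covers all iterated wreath products of symmetric groups. Section 5 returns to $S_l\wr S_m$. There we evaluate the determinant of the weighted incidence matrix and show that the unweighted matrix is usually singular. For $l\ge3$ the formula gives a basic set over every field over which one exists. Section 6 shows that a link in $\Delta(B_n)/G$ is collapsible if and only if the stabilizer of the face contains a transposition, which answers Question 4.1 of [He2].

The main idea is to let the degenerate affine Hecke algebra of $S_m$ act on the $H^m$-invariants of the face ring by resolving crossings between rows. This action commutes with the standard parameters, and we project each minimal face onto a joint eigenspace before symmetrizing it. Several ingredients come from earlier work. Our tie-breaking rule is a signed, labeled version of the standardization that Loehr and Warrington [LW] introduced for plethysms, and related cyclic rules occur in [Re] and [He2]. For a single column, eigenvectors whose leading terms are descent monomials were studied by Griffeth [Gr]. The intertwiners and simple modules in Section 4 are standard (cf.\ [KR]), and we include proofs so as to cover positive characteristic.

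Our basis elements are combinations of orbit sums. We do not decide whether some other partitioning makes single orbit sums work. Also, for groups $K$ other than $S_m$, invertibility of $m!$ may be more than is needed for a basic set to exist.

\section{Quotient complexes, basic sets and the degenerate affine Hecke algebra}

Let $X$ be a ground set of size $n$. A facet of $\Delta(B_n)$ is a bijection $T:X\to[n]$. For $D\subseteq[n-1]$, its face of {\bf support} $D$ is the chain $T|_D$ of the sets $T^{-1}([r])$ with $r\in D$. We also regard this face as the function
$$a(x)=|\{r\in D: r<T(x)\}|,$$
whose level sets are its {\bf blocks}. Permutations of $X$ act on facets and faces by precomposition. We write $s_r$ for the transposition of $r$ and $r+1$.

\begin{defn}
A {\bf partitioning} of $\Delta(B_n)/G$ is a list of facets $T_j$ and sets $D_j\subseteq[n-1]$ such that each orbit of faces of support $D$ contains $T_j|_D$ for exactly one $j$ with $D_j\subseteq D$. Its {\bf minimal faces} are the orbits of the $T_j|_{D_j}$. Its {\bf incidence matrix} has $(i,j)$ entry $1$ if $T_i|_{D_j}$ is in the orbit of $T_j|_{D_j}$, and $0$ otherwise.
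\end{defn}

Let $k$ be a field. A $k$-valued function $f$ on facets has {\bf type} $D$ if $f(T)$ depends only on $T|_D$. Equivalently, $f(s_rT)=f(T)$ for all $r\notin D$.

\begin{defn}
A {\bf basic set} for $G$ is a list of $G$-invariant functions $f_j$, of specified types $D_j$, such that for every $D$ the $f_j$ with $D_j\subseteq D$ form a basis for the $G$-invariant functions of type $D$.
\end{defn}

This is the notion from [GS]. In the fine grading of the face ring $k[\Delta(B_n)]$, a component whose degree has support $D$ is a copy of the space of functions of type $D$. Multiplication by $\theta_r$, the sum of the vertices of rank $r$, is the inclusion between such spaces. So a basic set is a finely homogeneous basis for $k[\Delta(B_n)]^G$ over $k[\theta_1,\dots,\theta_{n-1}]$. By [Re], [St] and [Du], one exists if and only if $\Delta(B_n)/G$ is Cohen-Macaulay over $k$.

For a chain $F$, put $x^F=\prod_{S\in F}\prod_{i\in S}x_i$. The next result is from [GS], and it is proved over any field in Reiner's appendix to [He2].

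\begin{thm}[Garsia-Stanton, Reiner]\label{transfer}
If $(f_j,D_j)$ is a basic set for $G$, then the polynomials $\sum_F f_j(F)x^F$, where $F$ runs over the faces of support $D_j$, form a basis for $k[x_1,\dots,x_n]^G$ over the symmetric polynomials.
\end{thm}

Given a partitioning and invariant functions $f_j$ of types $D_j$, we call $(f_j(T_i))$ a {\bf weighted incidence matrix}. By a dimension count, it is nonsingular exactly when the $f_j$ form a basic set. The ordinary incidence matrix is the case in which $f_j$ is the indicator function of the $j$th minimal face.

The {\bf degenerate affine Hecke algebra} $A$ is generated by $kS_m$ and a polynomial ring $k[Y]=k[Y_1,\dots,Y_m]$, subject to
$$Y_{i+1}s_i=s_iY_i+1,\qquad Y_js_i=s_iY_j\quad(j\ne i,i+1).$$
We need two facts about it, valid over any field (see [Kl, Chapter 3]).

\begin{thm}[Drinfeld, Lusztig]\label{pbw}
The algebra $A$ is free with basis $S_m$ both as a left and as a right $k[Y]$-module. Symmetric polynomials in $Y_1,\dots,Y_m$ are central in $A$.
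\end{thm}

\section{Partitioning $\dhk$}

Fix a finite, totally ordered set of {\bf labels}, and a set $D_b\subseteq[l-1]$ for each label $b$. The labels will index a partitioning or a basic set for $H$. For $H=S_l$ there is one label and $D_b=\emptyset$, so in that case all labels and signs below may be ignored.

The step from column $c$ to column $c+1$ is {\bf strict} for $b$ if $c\in D_b$, and {\bf weak} otherwise. Put $d(b,c)=|D_b\cap[c-1]|$.

\begin{defn}
An {\bf array} $\tau$ is a bijective filling $T$ of the $m\times l$ grid by $[n]$, together with a label in each cell. It is a {\bf tableau} if, along each row, the labels are constant and the entries increase. We write $\tau|_D$ for the face $T|_D$ together with the labels, and say that $\tau$ refines this labeled face. A labeled face is {\bf admissible} if, along each row, the labels are constant and the values increase weakly, with strict increase at the strict steps.
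\end{defn}

A cell in column $c$ with label $b$ has {\bf kind} $(b,c)$. Order the kinds lexicographically by $(b,-d(b,c),c)$. Thus $(b,c+1)$ precedes $(b,c)$ exactly when $c\in D_b$.

An array determines total orders $<_0,\dots,<_l$ on its rows. The order $<_0$ is the usual order on $[m]$. For $c\ge1$, the order $<_c$ compares the cells in column $c$ lexicographically by $(b,(-1)^{d(b,c)}e)$, where $b$ is the label and $e$ is the entry. Two rows {\bf cross at} $c$ if $<_{c-1}$ and $<_c$ order them differently.

\begin{defn}
The {\bf weight} of $\tau$ is the permutation $u_\tau$ sending $i$ to its rank under $<_l$. The {\bf descent set} $\Des(\tau)$ consists of those $r$ such that either the kind of the cell containing $r+1$ precedes that of the cell containing $r$, or these cells have the same kind $(b,c)$ and their rows cross at $c$.
\end{defn}

For $C\subseteq[m-1]$, cut the word $12\cdots m$ after each element of $C$. Let $u_C$ be the permutation whose one-line notation lists the pieces from last to first. Then $r+1$ precedes $r$ in $u_C$ exactly when $r\in C$.

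\begin{thm}\label{part}
The complex $\dhk$ is partitionable if and only if $\Delta(B_l)/H$ and $\Delta(B_m)/K$ are. Given partitionings $(P_b,D_b)$ and $(Q_t,C_t)$ of these two, there is one of $\dhk$ indexed by the pairs $(t,\tau)$ in which $\tau$ is a tableau of weight $u_{C_t}$. The minimal face indexed by $(t,\tau)$ has support $\Des(\tau)$.
\end{thm}

\begin{proof}
The rearrangements of a weakly increasing sequence $\alpha$ correspond to the faces of support $\{c:\alpha_c<\alpha_{c+1}\}$. Hence each $H$-orbit of sequences of length $l$ contains $\alpha\circ P_b$ for exactly one pair $(b,\alpha)$ in which $\alpha$ increases weakly, and strictly at $D_b$. Applying this in each row identifies the $H\wr K$-orbits of faces with the $K$-orbits of admissible faces.

Order the labeled rows $(b,\alpha)$ lexicographically by
\begin{equation}\label{key}
\bigl(b,\ (-1)^{d(b,l)}\alpha_l,\ \dots,\ (-1)^{d(b,1)}\alpha_1\bigr).
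\end{equation}
By the same reasoning, each $K$-orbit of admissible faces contains $\zeta\circ Q_t$ for exactly one pair $(t,\zeta)$ in which the sequence of rows $\zeta$ increases weakly, and strictly at $C_t$. This condition on $\zeta$ says that ranking the rows of $z=\zeta\circ u_{C_t}$ by \eqref{key}, with ties broken by row number, gives $u_{C_t}$. By Proposition~\ref{std} below, the admissible faces $z$ of support $D$ with this property are the $\tau|_D$ with $u_\tau=u_{C_t}$ and $\Des(\tau)\subseteq D$, each occurring once.

We pass from $z$ back to a representative of the $H\wr K$-orbit by a rearrangement of cells that depends only on $t$ and the labels. Applied to $\tau$, this rearrangement gives a facet $T_{t,\tau}$ whose face of support $D$ is that representative. So the pairs $(T_{t,\tau},\Des(\tau))$ form a partitioning.

For the converse, observe that an interval in the face poset remains an interval, or becomes empty, when we keep only the faces containing a given face. The same holds when we keep only the faces with support in a given set. So partitionability passes to links and to rank selections. The face whose first block is a row and whose other blocks are singletons has link $\Delta(B_l)/H$. The face whose blocks are the columns has stabilizer $K$, and selecting the ranks $1,\dots,m-1$ in its link gives $\Delta(B_m)/K$.
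\end{proof}

\begin{examp}\label{ex}
For $S_3\wr S_2$, the facets are the row-increasing fillings whose last column increases. They are listed here with their descent sets.
$$\begin{array}{ccccc}
135/246&125/346&123/456&134/256&124/356\\
\emptyset&\{2\}&\{3\}&\{4\}&\{2,4\}\\[4pt]
145/236&235/146&234/156&245/136&345/126\\
\{3,5\}&\{1,3\}&\{1,4\}&\{1,5\}&\{2,5\}
\end{array}$$
\end{examp}

Let $\inv(\tau)$ count the pairs of cells of different kinds in which the cell of earlier kind has the larger entry. Let $\cro_c(\tau)$ count the pairs of rows that cross at $c$. We compare the vectors
$$\omega(\tau)=(\inv(\tau),\cro_1(\tau),\dots,\cro_l(\tau))$$
lexicographically.

\begin{prop}\label{std}
The map $\tau\mapsto\tau|_D$ is a bijection from the tableaux with $\Des(\tau)\subseteq D$ to the admissible faces of support $D$. For such $\tau$, the weight $u_\tau$ ranks the rows of $\tau|_D$ by \eqref{key}, with ties broken by row number. Every other array $\tau'$ refining $\tau|_D$ has $\omega(\tau')>\omega(\tau)$.
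\end{prop}

\begin{proof}
Let $\tau$ be a tableau with $\Des(\tau)\subseteq D$. At a strict step the larger entry has the earlier kind, so a descent separates the two entries. Hence $\tau|_D$ is admissible.

Now let $z$ be admissible of support $D$. To refine $z$ is to order each of its blocks. The resulting array has all its descents in $D$ exactly when
\begin{enumerate}
\item each block is ordered by kind, and
\item no two cells of the same block and the same kind $(b,c)$ lie in rows that cross at $c$.
\end{enumerate}
Condition (1) determines the set of entries received by the cells of each block and kind. Condition (2) then places them, in columns $1,2,\dots,l$ successively. So exactly one refinement $\tau$ qualifies. It is a tableau, because neighbors in a row share a block only at a weak step, where the left one has the earlier kind. When two cells of column $c$ agree in label and block, $<_c$ orders their rows as $<_{c-1}$ does. The description of $u_\tau$ follows by induction on $c$.

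Pairs of cells in different blocks contribute equally to $\inv(\tau)$ and $\inv(\tau')$. So $\inv(\tau')>\inv(\tau)$ unless $\tau'$ satisfies (1), in which case the two are equal. In that case let $c$ be the first column in which $\tau'$ and $\tau$ differ. They have the same orders $<_0,\dots,<_{c-1}$. Pairs of rows whose cells in column $c$ differ in label or block contribute equally to $\cro_c(\tau)$ and $\cro_c(\tau')$. Of the other pairs, none crosses at $c$ in $\tau$ and at least one does in $\tau'$.
\end{proof}

\section{Basic sets for $H\wr K$}

In this section $k$ has characteristic $0$ or $p>m$. Let $(h_b,D_b)$ be a basic set for $H$, and let $(f_t,C_t)$ be one for $K$. We form tableaux using the sets $D_b$.

Let $\F$ be the space of functions on tableaux, extended by zero to the other arrays. Write $\tau g$ for the array whose $i$th row is row $g(i)$ of $\tau$. Then $S_m$ acts on $\F$ by $(gf)(\tau)=f(\tau g)$. Let $\tau^{ij,c}$ be obtained from $\tau$ by exchanging the entries and labels of rows $i$ and $j$ in columns $c,\dots,l$. Define
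\begin{equation}\label{Y}
(Y_if)(\tau)=u_\tau(i)f(\tau)+\sum_{j\ne i}\sum_{c=1}^{l}\bigl([j<_{c-1}i]-[j<_ci]\bigr)f(\tau^{ij,c}),
\end{equation}
where a bracket is $1$ if the inequality holds in $\tau$ and $0$ otherwise. The double sum has one term for each crossing that involves row $i$. For $u\in S_m$ and for each $t$, put
$$E_u=\prod_{i=1}^m\binom{Y_i-1}{u(i)-1},\qquad \xi_t=\sum_{g\in S_m}f_t(u_{C_t}g^{-1})\,g .$$

For an admissible face $z$, let $\chi_z\in\F$ be the indicator function of the tableaux refining $z$. Let $\F_D$ be the span of the $\chi_z$ with $z$ of support $D$. We abbreviate $\chi_z$ to $\chi_\tau$ when $z=\tau|_{\Des(\tau)}$.

Finally, given a facet $U$ of $\Delta(B_{lm})$, sort its rows to obtain $T$, and define $\pi_i\in S_l$ by $U_{ic}=T_{i,\pi_i(c)}$. For $f\in\F$ put
$$(\Psi f)(U)=\sum_{b_1,\dots,b_m}f(T;b_1,\dots,b_m)\,h_{b_1}(\pi_1)\cdots h_{b_m}(\pi_m),$$
where $(T;b_1,\dots,b_m)$ is the tableau with label $b_i$ in row $i$.

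\begin{thm}\label{main}
Let $H\subseteq S_l$ and $K\subseteq S_m$ have basic sets as above, over a field in which $m!\ne0$. Let $(t,\tau)$ run over the pairs in which $\tau$ is a tableau of weight $u_{C_t}$. Then the functions
$$\eta_{t,\tau}=\Psi\bigl(\xi_t\,E_{u_\tau}\,\chi_\tau\bigr),\qquad\text{of types }\Des(\tau),$$
form a basic set for $H\wr K$. The corresponding polynomials form a basis for $k[x_1,\dots,x_{lm}]^{H\wr K}$ over the symmetric polynomials.
\end{thm}

\begin{proof}
Fix $D$. Proposition~\ref{psi} shows that $\Psi$ identifies $(\F_D)^K$ with the $H\wr K$-invariant functions of type $D$. Proposition~\ref{action} makes $\F_D$ an $A$-module. Proposition~\ref{weightbasis} shows that its weight space for $u$ has a basis consisting of the $E_u\chi_\tau$ with $u_\tau=u$ and $\Des(\tau)\subseteq D$. By Proposition~\ref{phi}, the $\xi_t$ carry the direct sum over $t$ of the weight spaces for $u_{C_t}$ isomorphically onto $(\F_D)^K$. This proves the first claim, and Theorem~\ref{transfer} gives the second.
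\end{proof}

The constant function $1$ is a basic set for a symmetric group. So repeated use of Theorem~\ref{main} gives one for $S_l\wr S_{m_1}\wr\cdots\wr S_{m_s}$ whenever each $m_i!$ is invertible, with no condition on $l$. The rest of this section proves the four propositions.

\begin{prop}\label{psi}
The map $\Psi$ is an $S_m$-equivariant isomorphism from $\F_D$ to the space of $H^m$-invariant functions of type $D$. In particular, $\F_{D'}\subseteq\F_D$ when $D'\subseteq D$.
\end{prop}

\begin{proof}
Equivariance is immediate from the formula. Each $S_l^m$-orbit of faces of support $D$ has one member $a$ with weakly increasing rows. Put $A_i=\{c:a_{ic}<a_{i,c+1}\}$. The functions on this orbit form the tensor product over $i$ of the spaces of functions of type $A_i$ on $S_l$. So the $H^m$-invariant ones have as a basis the products $h_{b_1}(\pi_1)\cdots h_{b_m}(\pi_m)$ with $D_{b_i}\subseteq A_i$ for all $i$. Extended by zero, these are the functions $\Psi\chi_z$ for the admissible labelings $z$ of $a$. The last claim follows because $\F_{[n-1]}=\F$, so that $\Psi$ is injective on $\F$.
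\end{proof}

Call a finite-dimensional $A$-module a {\bf $\rho$-module} if each symmetric polynomial in the $Y_i$ acts by its value at $\rho=(1,\dots,m)$. Subquotients of $\rho$-modules are $\rho$-modules.

\begin{prop}\label{action}
The operators \eqref{Y} and the action of $S_m$ make $\F$ a $\rho$-module, and each $\F_D$ is a submodule.
\end{prop}

\begin{proof}
We first construct an action on the functions on all arrays. Let $L_i=\sum_{j<i}(ij)$ and $Z_i=Y_i-L_i$. The $L_i$ satisfy the same relations with the simple transpositions as the $Y_i$ do. Hence $wZ_i=Z_{w(i)}w$ for $w\in S_m$, that is,
\begin{equation}\label{comm}
wZ_i=Y_{w(i)}w-\sum_{j:\,w(j)<w(i)}w\cdot(ij).
\end{equation}
Let $M$ be a $\rho$-module. By Theorem~\ref{pbw}, $\Hom_{k[Y]}(A,M)$ is a $\rho$-module under $(a\varphi)(a')=\varphi(a'a)$. The rule $f(w)=w^{-1}\varphi(w)$ identifies it with the space of all functions $f:S_m\to M$. In these terms $(gf)(w)=g\,f(wg)$, and \eqref{comm} gives
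$$(Z_if)(w)=Z_i\,f(w)+\sum_{j:\,w(j)<w(i)}(ij)\bigl(f(w)-f(w\cdot(ij))\bigr).$$

Start from the trivial representation of $S_m$, with $Y_i=i$ and $Z_i=1$. Apply this construction $l$ times, writing the newest coordinate first. The result is a $\rho$-module of functions on $S_m^l$. The arrays with prescribed labeled entries in each column correspond to $S_m^l$, through the rank functions of $<_1,\dots,<_l$. So the functions on all arrays form a $\rho$-module, in which $(gf)(\tau)=f(\tau g)$ and
\begin{equation}\label{Z}
(Z_if)(\tau)=f(\tau)+\sum_{c=1}^l\ \sum_{j<_ci}\bigl(f(\tau^{ij,c+1})-f(\tau^{ij,c})\bigr).
\end{equation}
Here $\tau^{ij,l+1}=\tau$. Adding $(L_if)(\tau)=\sum_{j<_0i}f(\tau^{ij,1})$ and collecting terms gives \eqref{Y}.

Next, let $s_r\tau$ be obtained by exchanging the entries $r$ and $r+1$ while leaving the labels in their cells. This operation commutes with $\tau\mapsto\tau^{ij,c}$. Suppose that $f(s_r\tau)=f(\tau)$ for all $\tau$. The arrays $\tau$ and $s_r\tau$ have the same row orders unless $r$ and $r+1$ occupy cells of the same kind $(b,c)$. In that case only the comparison of their two rows under $<_c$ changes. The corresponding summand in \eqref{Z} vanishes, since its two arrays differ by $s_r$. So $Z_if$ is again invariant under $s_r$. It follows that the functions depending only on $\tau|_D$ form a submodule.

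We now pass to tableaux. Let $\X$ be the set of arrays whose labels are constant along rows and whose entries increase at all weak steps. Suppose that rows $i$ and $j$ of $\tau\in\X$ cross at $c$. We claim that $\tau^{ij,c}\in\X$, and that if $\tau^{ij,c}$ is a tableau then so is $\tau$. For $c=1$ this is clear. For $c>1$ the two rows have the same label. Let their entries in columns $c-1,c$ be $(x,x')$ and $(y,y')$, with $x<y$. The exchange replaces these pairs by $(x,y')$ and $(y,x')$, and it keeps all other pairs of neighbors intact. There are two cases.
\begin{itemize}
\item If the step is weak, crossing means $y'<x'$. Then $x<y<y'<x'$, so all four pairs increase.
\item If the step is strict, crossing means $x'<y'$. If the new pairs increase, then $x<y<x'<y'$, so the old pairs do too.
\end{itemize}
This proves the claim. By \eqref{Y}, restriction makes the functions on $\X$ a quotient module. Within it, the functions vanishing off the tableaux form a submodule, and this is $\F$.

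Finally, consider the submodule of functions on $\X$ that depend only on $\tau|_D$. It is spanned by indicator functions of labeled faces, and these are nonzero on disjoint sets. The faces involved have constant labels along rows and increase weakly at weak steps. If such a face is admissible, all its refinements in $\X$ are tableaux. If it is not, ordering each block by kind gives a refinement in $\X$ that is not a tableau. So this submodule meets $\F$ precisely in $\F_D$.
\end{proof}

In a $\rho$-module $M$ we have $\prod_j(x-Y_j)=\prod_j(x-j)$. Since $1,\dots,m$ are distinct in $k$, the $Y_i$ are simultaneously diagonalizable, and
$$M=\bigoplus_{u\in S_m}M_u,\qquad M_u=\{v:Y_iv=u(i)v\text{ for all }i\}.$$
The operator $E_u$ is the projection onto the {\bf weight space} $M_u$. Indeed, it is the identity on $M_u$, and it kills $M_w$ unless $w(i)\ge u(i)$ for all $i$, which forces $w=u$. The defining relations of $A$ also give
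\begin{equation}\label{inter}
(s_i-d^{-1})M_u\subseteq M_{us_i},\qquad d=u(i+1)-u(i).
\end{equation}

Say that $f\in\F$ {\bf begins at} $\tau$ if $f(\tau)=1$ and $f(\tau')=0$ for all $\tau'\ne\tau$ with $\omega(\tau')\le\omega(\tau)$.

\begin{prop}\label{weightbasis}
If $f$ begins at $\tau$, then so does $E_{u_\tau}f$. The vectors $E_{u_\tau}\chi_\tau$ with $\Des(\tau)\subseteq D$ form a basis for $\F_D$.
\end{prop}

\begin{proof}
Suppose that rows $i$ and $j$ of an array cross at $c$. Exchanging them in columns $c,\dots,l$ preserves $\inv$ and each $\cro_{c'}$ with $c'\neq c$. It lowers $\cro_c$, because transposing an inverted pair shortens a permutation. So the double sum in \eqref{Y} involves only arrays with smaller $\omega$. This proves the first claim.

By Proposition~\ref{std}, $\chi_\tau$ begins at $\tau$. So the listed vectors begin at distinct tableaux and are independent. They lie in $\F_D$, and by Proposition~\ref{std} their number is $\dim\F_D$.
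\end{proof}

Since $f_t$ is $K$-invariant, we have $\kappa\xi_t=\xi_t$ for all $\kappa\in K$.

\begin{prop}\label{phi}
For every $\rho$-module $M$, the map
$$\bigoplus_tM_{u_{C_t}}\longrightarrow M^K,\qquad (v_t)\longmapsto\sum_t\xi_tv_t,$$
is an isomorphism.
\end{prop}

\begin{proof}
Both sides are exact functors of $M$, since $|K|$ is invertible, and the map is natural. So it suffices to treat simple modules, which we now identify.

For the rest of this proof, $\F$ and $\F_C$ refer to the case of one column and one label. A tableau is then a permutation $w$, of weight $w$. Its descents are the $r$ such that $r+1$ precedes $r$ in $w$, and $\omega(w)$ records its length. Put
$$R_C=\F_C\Big/\sum_{C'\subsetneq C}\F_{C'}.$$
By Proposition~\ref{weightbasis}, the weights of $R_C$ are the $w$ with $\Des(w)=C$, each with multiplicity one.

Let $w\ne u_C$ be one of these weights. For some $i$, the value $w(i)$ lies in an earlier piece of $12\cdots m$ than $w(i+1)$, where the pieces are cut by $C$. Their difference $d$ is at least $2$, since otherwise $w(i)\in C$ would not be a descent. Thus $ws_i$ is longer than $w$ and has the same descent set. Also $(s_i+d^{-1})(s_i-d^{-1})=1-d^{-2}\ne0$, because $2\le d<m$. So invertible maps \eqref{inter} connect every weight space of $R_C$ to the one for $u_C$. Hence $R_C$ is simple.

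Any simple $\rho$-module having the weight $u$ is a quotient of $P=A\otimes_{k[Y]}k_u$, where $Y_i$ acts on $k_u$ by $u(i)$. Now $Y_iw-wY_{w^{-1}(i)}$ is a combination of permutations shorter than $w$. So the $\rho$-module $P$ has each weight exactly once. The line $P_u$ generates $P$, so every proper submodule lies in the sum of the other weight spaces. Thus $P$ has only one simple quotient, which must be $R_{\Des(u)}$.

It remains to treat $M=R_C$. Put $\delta=\chi_{u_C}$. Since $\delta$ begins at $u_C$, the function $(Y_i-u_C(i))\delta$ vanishes on all permutations no longer than $u_C$. These include all $w$ with $\Des(w)\subseteq C$, whose inversions involve only values in different pieces. The function has type $C$, so it is zero by Proposition~\ref{std}. Hence $\delta$ has weight $u_C$, and its image spans that weight space of $R_C$.

The summands with $C_t\neq C$ vanish. For $C_t=C$, let $W$ be the group generated by the $s_r$ with $r\notin C$. Then $\delta$ is the indicator function of $Wu_C$, and
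$$(\xi_t\delta)(w)=\sum_g f_t(u_Cg^{-1})\,\delta(wg)=\sum_{v\in W}f_t(v^{-1}w)=|W|\,f_t(w).$$
By averaging over $K$, we have $(R_C)^K=(\F_C)^K/\sum_{C'\subsetneq C}(\F_{C'})^K$. The $f_t$ with $C_t=C$ form a basis for this quotient, by the definition of a basic set.
\end{proof}

\section{Incidence matrices for $\dwr$}

Now take $H=S_l$ and $K=S_m$. Tableaux are row-increasing fillings $T$, and $i<_cj$ means $T_{ic}<T_{jc}$, with the convention $T_{i0}=i$. The partitioning of Theorem~\ref{part} is indexed by the set $\cS$ of tableaux whose last column increases. For $T\in\cS$, Theorem~\ref{main} gives
$$\eta_T=\sum_{g\in S_m}g\,E\,\chi_T,\qquad E=\prod_{1\le c<i\le m}\frac{Y_i-c}{i-c}.$$
Without the factor $E$, this would be a multiple of the indicator function of the minimal face. For $T=125/346$ in Example~\ref{ex}, the polynomial attached to $\eta_T$ is $2\sum_{i}\sum_{c<c'}x_{ic}x_{ic'}$.

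\begin{thm}\label{det}
The weighted incidence matrix satisfies
$$\det\bigl(\eta_T(T')\bigr)_{T',T\in\cS}=\prod_{T\in\cS}\ \prod_{\substack{1\le i<j\le m\\ T_{i1}<T_{j1}}}\frac{j-i+1}{j-i}.$$
The polynomials attached to the $\eta_T$ have degrees $\sum_{r\in\Des(T)}r$. They form a basis for $\Z[1/m!][x_1,\dots,x_{lm}]^{S_l\wr S_m}$ over the symmetric polynomials.
\end{thm}

\begin{proof}
We compute over $\mathbb Q$. Let $1_T$ be the indicator function of the single tableau $T$. By Proposition~\ref{weightbasis}, both $E\chi_T$ and $E1_T$ begin at $T$. As $T$ runs over $\cS$, they give two bases for the identity weight space, and each restricts to a unitriangular matrix on $\cS$. So replacing $\chi_T$ by $1_T$ does not change the determinant.

Let $\omega'$ be $\omega$ with the coordinate $\cro_1$ deleted. It is constant on $S_m$-orbits. In \eqref{Y}, the terms with $c=1$ stay within an orbit, and those with $c>1$ lower $\omega'$. So $E1_T$ vanishes on every orbit with $\omega'\le\omega'(T)$ other than that of $T$. The new matrix is therefore triangular. Its diagonal entry at $T$ is the sum of the values of $E1_T$ on the orbit of $T$.

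We evaluate this sum as in the usual proof of the Gindikin-Karpelevich formula. The functions on the orbit form a subquotient of $\F$, on which $Y_i$ acts by \eqref{Y} with the terms $c>1$ omitted. For $U$ in the orbit, let $v_U=E_{u_U}1_U$ in this module. These vectors form a basis and have distinct weights. If $U_{i1}>U_{i+1,1}$, then
$$v_{Us_i}=(s_i-d^{-1})v_U,\qquad d=u_U(i+1)-u_U(i),$$
because both sides have the same weight and take the value $1$ at $Us_i$. Such a step multiplies the sum of the values by $1-d^{-1}$.

When the first column of $U$ decreases, $v_U=1_U$ has sum $1$. We can pass from this $U$ to $T$ by steps as above. Rows $i<j$ of $T$ are exchanged once if $T_{i1}<T_{j1}$, and never otherwise. That exchange has $d=i-j$, which gives the product formula.

The $\eta_T$ take values in $\Z[1/m!]$. In each degree, write the products of their polynomials with monomials in the elementary symmetric polynomials in terms of orbit sums of monomials. By Theorem~\ref{main}, the resulting matrix is square and is invertible modulo every prime $p>m$. So it is invertible over $\Z[1/m!]$.
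\end{proof}

\begin{rk}
For $l\ge3$ no basic set exists in characteristic $p\le m$, by the following standard argument. Take a face whose blocks are the $l$ sets $\{(1,c),\dots,(p,c)\}$ and otherwise singletons. Its link is a sphere of dimension $N=l(p-1)-1$ modulo $S_p$, and all stabilizers have order prime to $p$. Below degree $N$, the link therefore has the mod $p$ homology of $S_p$. This is nonzero in degree $2p-3<N$, so the complex is not Cohen-Macaulay.
\end{rk}

We show next that the factor $E$ cannot be omitted, even in characteristic zero. Let $\cS_0\subseteq\cS$ consist of the tableaux whose column $c$ contains $(c-1)m+1,\dots,cm$ for each $c$. Our partitioning has the following two properties.
\begin{enumerate}
\item[(a)] The minimal face of $T$ includes the rank $r$ whenever $r+1$ lies in a column to the left of $r$.
\item[(b)] For $T\in\cS_0$, the minimal face has support $\Des(T)$.
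\end{enumerate}
The relative transpose order of [He2] also gives (a). Property (b) is the rule stated for these facets after Example 5.1 of [He2].

\begin{prop}
If $l\ge4$ and $m\ge3$, then the ordinary incidence matrix of any partitioning of $\dwr$ satisfying {\rm(a)} and {\rm(b)} has determinant zero.
\end{prop}

\begin{proof}
If $T\notin\cS_0$, then by (a) its minimal face has a vertex that meets two rows in numbers of cells differing by at least $2$. No facet in $\cS_0$ has such a vertex. So the matrix is block triangular, and it suffices to show that the block indexed by $\cS_0$ is singular over $\mathbb Q$.

Let $D=\{1,m+1,2m+1,3m+1\}$. For a tableau in $\cS_0$, let $a_c$ be the row containing the smallest entry of column $c$. The orbits of the faces of support $D$ in these facets correspond to the $S_m$-orbits of quadruples $(a_1,a_2,a_3,a_4)\in[m]^4$. By the partitioning and the previous paragraph, they also correspond to the $T\in\cS_0$ with $\Des(T)\subseteq D$. If the block were nonsingular, the columns of the block indexed by these $T$ would therefore span all $S_m$-invariant functions on $[m]^4$.

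If $\Des(T)\subsetneq D$, this column is a function independent of some $a_c$. If $\Des(T)=D$, there are no descents beyond the fourth column of $T$, so $<_4$ agrees with $<_l$ and hence with $<_0$. The four descents then force $a_4\ne a_1$, $a_1\ne a_2$, $a_2\ne a_3$ and $a_3\ne a_4$. So the function vanishes unless these four inequalities hold.

Put $\gamma(a,a')=m[a=a']-1$ and
$$\psi=\gamma(a_1,a_2)\gamma(a_3,a_4)-\gamma(a_2,a_3)\gamma(a_4,a_1).$$
This invariant function sums to zero in each variable, and it vanishes when the four inequalities hold. So it is orthogonal on $[m]^4$ to all the functions above. But $\psi(1,1,2,2)=(m-1)^2-1\ne0$, so they do not span.
\end{proof}

\begin{qn}
Does $\dwr$ have some other partitioning whose ordinary incidence matrix is invertible over $\Z[1/m!]$, or at least over $\mathbb Q$?
\end{qn}

\section{Collapsibility of $\Delta(B_n)/G$ and its links}

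Hersh proved that $\dwr$ is collapsible, as are the links of certain faces that omit a single interval [He2, \S4]. Breaking ties in a fixed direction, which is Tits' projection onto a face, settles the question for all groups and all faces. The empty face gives the whole complex.

\begin{thm}
Let $G\subseteq S_n$ and let $F$ be a face of $\Delta(B_n)$. The link of the orbit of $F$ in $\Delta(B_n)/G$ is collapsible if and only if some transposition in $G$ fixes $F$.
\end{thm}

\begin{proof}
The link consists of the faces containing $F$, modulo the stabilizer $G_F$. A face of codimension one lies in two facets, and the only nonidentity permutation fixing it is a transposition. If $G_F$ contains no transposition, these two facets stay distinct in the quotient. The link then has no free face and is not a point, so it is not collapsible.

Suppose that $G_F$ contains a transposition. Its transpositions generate a normal subgroup $N$, which is the product of the symmetric groups on its orbits. Number the points of each $N$-orbit $1,2,\dots$, and let $z(x)$ be the number given to $x$. Then $G_F=N\Gamma$, where $\Gamma$ is the subgroup preserving $z$. Let $\mathcal C$ be the set of faces containing $F$ that increase weakly with $z$ on each $N$-orbit. Each $N$-orbit of faces containing $F$ meets $\mathcal C$ exactly once, so the link is $\mathcal C/\Gamma$.

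For $a\in\mathcal C$, split each block according to increasing values of $z$. This gives a face $\hat a\in\mathcal C$, and the map $a\mapsto\hat a$ commutes with $\Gamma$. Let $J$ be the set of ranks, outside the support of $F$, at which $z$ strictly increases from one block of $\hat a$ to the next. The fiber over $\hat a$ is the Boolean interval obtained by deleting subsets of $J$ from $\hat a$. The set $J$ is nonempty, because two points of an $N$-orbit lie in one block of $F$ and occur in distinct blocks of $\hat a$ in increasing order of $z$. Faces in one fiber have different supports. So the fibers descend to a decomposition of the link into Boolean intervals, each with at least two elements.

Let $\nu(a)$ count the pairs $(x,y)$ with $a(x)<a(y)$ and $z(x)\ge z(y)$. This number is $\Gamma$-invariant and constant on fibers. A face of $\hat a$ that contains $F$ but lies outside the fiber merges two consecutive blocks at a rank not in $J$, so it has smaller $\nu$. List the intervals by increasing $\nu$. Every initial union is then a subcomplex of the link, and the first interval is a nonempty simplex. Removing the other intervals in reverse order collapses the link onto this simplex.
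\end{proof}

For $l\ge2$, the transpositions in $S_l\wr S_m$ are those within a row. So a link in $\dwr$ is collapsible exactly when at least one block of the face contains two cells of the same row.

\end{document}
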